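\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\hd}{\mathcal H^d}
\newcommand{\hdc}{\mathcal H^d_\infty}
\newcommand{\ve}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Stop}{\mathsf{Stop}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Exit}{\mathsf{Exit}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\JJ}{\mathsf J}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wid}{wid}

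\title{Higher dimensional curves in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a $d$-dimensional Analyst's Travelling Salesman Theorem for arbitrary compact subsets of Hilbert space. Call a compact set a $d$-surface if each of its balls has Urysohn $(d-1)$-width comparable to the radius. Then
\[
\diam(E)^d+\beta^d(E)\approx\inf\{\hd(\Sigma):\Sigma\supset E\text{ is a $d$-surface}\},
\]
where $\beta^d(E)$ is a square sum of flatness coefficients. There is no error term, and the constants do not depend on the ambient dimension. This extends Villa's estimate for topologically stable surfaces in $\R^n$ to a larger class of sets. The enlargement is needed: we show that stable surfaces do not suffice as covering objects.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subset of a Hilbert space $H$ is $d$-rectifiable when countably many Lipschitz images of $\R^d$ exhaust it up to an $\hd$-null set. \textbf{Quantitative rectifiability} replaces this property by estimates on the flatness of the set at every location and scale. Its model result is the \textbf{Analyst's Travelling Salesman Theorem} (TST) of Jones \cite{J90}: the shortest continuum $\Gamma$ through a compact planar set $E$ satisfies
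\begin{equation}\label{e:jones}
\mathcal H^1(\Gamma)\approx\diam(E)+\sum_B\beta_E(B)^2r_B .
\end{equation}
Here $B$ runs over a multiscale family of balls, and $\beta_E(B)r_B$ measures the deviation of $E\cap B$ from a line. Okikiolu \cite{O} proved \eqref{e:jones} in $\R^n$. Schul \cite{S} proved it in Hilbert space, and so with constants \textbf{independent of the ambient dimension} (see also \cite{BM,K}).

In dimension $d>1$, Azzam and Schul \cite{AS} considered \textbf{lower content regular} sets $E\subset\R^n$, that is, sets with $\hdc(E\cap B)\gtrsim r_B^d$ for balls centred on $E$. They showed that
\begin{equation}\label{e:AS}
\diam(E)^d+\beta^d(E)\approx\hd(E)+\mathrm{Error},
\end{equation}
where the error counts the balls in which $E$ is bilaterally far from every plane. Villa \cite{V} removed the error for \textbf{topologically stable} $d$-surfaces, a variant of a class introduced by David \cite{D04}, and proposed these as the higher dimensional curves. His argument uses Federer--Fleming projections and the regularity of quasiminimal sets \cite{DS00}, and its constants depend on $n$. D\k{a}browski and Villa \cite{DV} removed the error under a projection hypothesis, again in $\R^n$. Hyde proved \eqref{e:AS} in Hilbert space, with the error term \cite{H2}. He also treated sets in $\R^n$ that are not lower content regular, and conjectured that those results persist in Hilbert space \cite{H1}.

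We obtain both halves of \eqref{e:jones} for every $d$, in Hilbert space, with no error term and no regularity assumption on $E$. The role of connectedness is played by \textbf{Urysohn width}. A compact set $\Sigma$ is a \textbf{$d$-surface} if no ball $\Sigma\cap B(x,r)$ has an open cover of multiplicity $d$ by sets of diameter much smaller than $r$. The condition is intrinsic, and for $d=1$ every continuum satisfies it.

\begin{theorem}\label{t:informal}
For every compact set $E\subset H$ with more than one point,
\[
\diam(E)^d+\beta^d(E)\approx\inf\{\hd(\Sigma):\Sigma\supset E\text{ is a $d$-surface}\},
\]
with constants independent of $H$. In particular, $\hd(\Sigma)\approx\diam(\Sigma)^d+\beta^d(\Sigma)$ for every $d$-surface $\Sigma$.
\end{theorem}

The precise statement is Theorem \ref{t:main}. Our coefficients are equivalent to those of \cite{AS} on lower content regular sets. On general sets they take the place of those of \cite{H1}; we do not compare the two.

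\subsection{Applications and limits}
\begin{itemize}[leftmargin=0.5cm]
\item Stable surfaces satisfy our width condition. The main estimate of \cite{V} follows, with a constant that depends neither on $n$ nor on the mass parameter in the definition of stability (Corollary \ref{c:villa}).
\item A larger class than that of \cite{V} is necessary. Proposition \ref{p:counter} gives a lower content regular set with finite $\beta$ sum that lies in no stable surface of finite measure. So the covering statement \cite[Theorem 1.1]{V} does not hold as formulated there, and Theorem \ref{t:informal} replaces it.
\item The quantity $\diam(E)^d+\beta^d(E)$ is a bi-Lipschitz invariant of arbitrary compact sets, up to constants (Corollary \ref{c:bilip}).
\item An abstract metric $d$-surface with upper regular measure is uniformly rectifiable (Theorem \ref{t:metric}). Results of this type were known in $\R^n$ \cite{DS00,V} and for linearly locally contractible oriented manifolds \cite{GCD}.
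\end{itemize}
The range of exponents in Theorem \ref{t:main} is optimal (Remark \ref{r:endpoint}). Surfaces cannot be replaced by Lipschitz images of a cube. Indeed, the Cantor set $E_1\subset\R^3$ of \cite[Section 1]{BS} is covered by $9^j$ cubes of side $3^{-j}/j$ for each $j$, so its sum with $d=2$ is finite. By a result of Alberti and Cs\"ornyei reported there, it lies in no Lipschitz image of $\R^2$. We do not decide whether every Lipschitz image of a cube has a finite sum.

\subsection{Sketch of the proof}
Large width gives an essential Lipschitz map from a ball of $\Sigma$ to $[0,1]^d$. Most of its fibres consist of boundedly many small pieces, and each piece carries a cohomological degree. The central step is to select a piece of non-zero degree in a Lipschitz way. This yields a large bi-Lipschitz piece of $\Sigma$ without any use of the ambient space. A stopping time argument and Dorronsoro's theorem then bound the $\beta$ sum. For the converse we cover $E$ by Lipschitz graphs and flat discs.

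Several ideas are borrowed. The control of fibres by a maximal function is modelled on the slicing argument of Ambrosio and Kirchheim \cite{AK}. Discarding thin layers around exceptional cubes goes back to the bi-Lipschitz decompositions of David \cite{D88} and Jones \cite{J88}. The Frostman-type stopping time is that of Azzam and Villa \cite{AV}. The transfer of Dorronsoro's estimate and the construction of graphs with an angle stopping rule follow the scheme of David and Semmes \cite{DS91}.

\subsection{Structure of the paper}
Section \ref{s:prel} fixes notation and Section \ref{s:statements} states the results. Section \ref{s:remarks} compares surfaces with stable surfaces. Sections \ref{s:essential}--\ref{s:beta} prove the upper bound for the $\beta$ sum, and Section \ref{s:cover} constructs the covering surface. Section \ref{s:appl} proves the applications.

\section{Preliminaries}\label{s:prel}

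Throughout, $d\ge1$ is an integer and $H$ is a real Hilbert space of dimension larger than $d$, possibly infinite. Distances in any metric space are written $|x-y|$, and balls are closed unless stated otherwise. We define $\hd_t$, $\hdc$ and $\hd$ by sums of $d$-th powers of diameters. Implicit constants never depend on $H$.

\subsection{Width}
For a compact metric space $X$, let $\wid(X)$ be the infimum of those $w$ for which $X$ has a finite open cover by sets of diameter at most $w$, with no point in more than $d$ of the sets. This is the Urysohn $(d-1)$-width. We use three facts.
\begin{enumerate}[label=(W\arabic*),leftmargin=1.2cm]
\item If there is a continuous map $X\to X'$ that does not decrease distances, then $\wid X\le\wid X'$. A $d$-cube of side $a$ has width at least $a$, by Lebesgue's covering theorem.
\item If $X$ maps continuously to a $(d-1)$-dimensional polyhedron with fibres of diameter at most $w$, then $\wid X\le w$. (Pull back a fine cover of multiplicity $d$.)
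\item $\wid(X)^d\lesssim_d\hdc(X)$. This is the width--content inequality of Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR}, combined with (W2).
\end{enumerate}

\subsection{Coefficients}
Let $E\subset H$, let $B$ be a ball of radius $r$ centred on $E$, and let $1\le p<\infty$. We set
\begin{equation}\label{e:beta}
\beta^p_E(B):=\inf\Big(\sum_i(t_i/r)^{d+p}\Big)^{1/p}.
\end{equation}
The infimum is over all affine $d$-planes $L$ and all countable covers of $(E\cap B)\setminus L$ by balls $B(y_i,t_i)$ \emph{centred on $L$}. With $\sup_it_i/r$ in place of the sum one gets Jones' coefficient $\beta^\infty_E(B)$. Clearly $\beta_E^p(B)\le1$, and
\begin{equation}\label{e:mono}
E\cap B\subset E'\cap B'\quad\Longrightarrow\quad\beta^p_E(B)\le(r_{B'}/r_B)^{1+d/p}\beta^p_{E'}(B').
\end{equation}
The coefficient of \cite{AS,V,H2} is
\[
\check\beta_E^p(B):=\inf_L\Big(r^{-d}\int_0^1\hdc(\{x\in E\cap B:\dist(x,L)>tr\})\,t^{p-1}dt\Big)^{1/p}.
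\]

\begin{lemma}\label{l:beta}
We have $\beta^{p'}_E(B)\lesssim\beta^p_E(B)$ for $1\le p'\le p$, and $\check\beta^p_E(B)\lesssim\beta_E^p(B)$. If $\hdc(E\cap B(z,s))\ge cs^d$ for all $z\in E$ and $s\le r$, then also $\beta^p_E(B)\lesssim_c\check\beta^p_E(2B)$.
\end{lemma}

\begin{proof}
In \eqref{e:beta} we may assume that all the balls meet $B$ and have $t_i\le2r$. The $5r$-covering lemma gives a disjoint subfamily whose dilates still cover. For this subfamily $\sum t_i^d\lesssim r^d$, since the centres lie on $L$. H\"older's inequality gives the first claim. The second holds because $\{x\in E\cap B:\dist(x,L)>tr\}$ is covered by the balls with $t_i>tr$.

For the third, fix $L$, with nearest point projection $\pi$. We may assume that $L$ meets $B$, as otherwise the integral for $2B$ is $\gtrsim1$. For $s=2^{-j}r$, $j\geq0$, take a maximal subset $Y_s$ of $\{z\in E\cap B:s<\dist(z,L)\le2s\}$ with $s$-separated projections. The balls $B(\pi z,3s)$, $z\in Y_s$, cover this layer. A set of diameter $t$ meets at most one of the balls $B(z,s/4)$ if $t<s/2$, and $\lesssim(t/s)^d$ of them otherwise. Hence $s^d\#Y_s\lesssim\hdc(\{x\in E\cap2B:\dist(x,L)>s/2\})$. Multiply by $s^p$ and sum over $j$.
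\end{proof}

\subsection{Nets and trees}\label{ss:trees}
Let $X$ be a compact metric space, $\rho\le1/64$ and $r_k=\rho^k$. For $k\ge0$ let $V_k$ be a maximal $r_k$-separated subset of $X$. Its points are the \emph{vertices of level $k$}, and we write $r(v)=r_k$ for $v\in V_k$. Vertices of different levels are regarded as distinct. The \emph{parent} of $v\in V_{k+1}$ is a nearest point of $V_k$. We write $w\prec v$ if $w$ is a strict descendant of $v$, and call a family of pairwise incomparable vertices an \emph{antichain}. The triangle inequality gives the following.
\begin{enumerate}[label=(T\arabic*),leftmargin=1.2cm]
\item If $w\preceq v$, then $|w-v|\le2r(v)$.
\item If $r(w)<r(v)$ and $|w-v|\le r(v)/4$, then $w\prec v$. So every vertex has a child, and incomparable vertices satisfy $|v-w|\ge\max(r(v),r(w))/4$.
\item If $z\in X$, $z_K\in V_K$ and $|z-z_K|\le r_K$, then the ancestor $z_j\in V_j$ of $z_K$ satisfies $|z-z_j|\le2r_j$. By K\"onig's lemma, every point of $X$ is the limit of an infinite branch.
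\end{enumerate}

\section{Precise statements}\label{s:statements}

\begin{definition}
A compact metric space $\Sigma$ with more than one point is a \emph{$(d,\delta)$-surface} if
\[
\wid(\Sigma\cap B(x,r))\ge\delta r\qquad\text{for all }x\in\Sigma\text{ and }0<r\le\diam\Sigma .
\]
\end{definition}
By (W3), such a space is lower content regular:
\begin{equation}\label{e:lcr}
\hdc(\Sigma\cap B(x,r))\gtrsim_{d,\delta}r^d\qquad\text{for all }x\in\Sigma\text{ and }0<r\le\diam\Sigma.
\end{equation}

Let $E\subset H$ be compact with more than one point, and let $k_0$ be the largest integer with $2^{-k_0}>\diam E$. For $k\ge k_0$ choose any maximal $2^{-k}$-separated set $X_k\subset E$. Put
\[
\JJ_{p,A}(E):=\diam(E)^d+\sum_{k\ge k_0}\sum_{x\in X_k}\beta_E^p\big(B(x,A2^{-k})\big)^2\,2^{-kd}.
\]
Let $p(d)=2d/(d-2)$ if $d>2$, and $p(d)=\infty$ if $d\le2$.

\begin{theorem}\label{t:main}
There are $A_0,\delta_*,c>0$, depending only on $d$, such that the following holds for $1\le p<p(d)$, $A\ge A_0$ and $E$ as above.
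\begin{enumerate}[label=\textup{(\roman*)},leftmargin=1cm]
\item If $\Sigma\subset H$ is a $(d,\delta)$-surface containing $E$, then $\JJ_{p,A}(E)\lesssim_{d,p,A,\delta}\hd(\Sigma)$.
\item If $\JJ_{p,A}(E)<\infty$, then $E$ lies in a connected, $d$-rectifiable $(d,\delta_*)$-surface $\Sigma\subset H$ with $\hd(\Sigma)\lesssim_{d,p,A}\JJ_{p,A}(E)$. Moreover, for $x\in\Sigma$ and $r\le\diam\Sigma$, the set $\Sigma\cap B(x,r)$ contains the graph of a $1$-Lipschitz map over a $d$-dimensional disc of radius $cr$.
\end{enumerate}
\end{theorem}

The next statement contains the upper bound in \cite[Theorem 3.6]{V}. As there, the Christ--David cubes $Q$ of $E$ have side $\ell(Q)$, centre $z_Q$ and ball $B_Q=B(z_Q,\ell(Q))$.

\begin{corollary}\label{c:villa}
Let $E\subset\R^n$ be closed, with $\wid(E\cap B(x,r))\ge\delta r$ for $x\in E$ and $r<r_0$. If $\ell(Q_0)\le r_0$, $A\ge1$ and $1\le p<p(d)$, then
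\[
\diam(Q_0)^d+\sum_{Q\subset Q_0}\check\beta^p_E(AB_Q)^2\ell(Q)^d\lesssim_{d,p,A,\delta}\hd(Q_0).
\]
Every stable $d$-surface satisfies the hypothesis, with $\delta=\gamma_0\min(\alpha_0,\eta_0)/4$.
\end{corollary}
The reverse inequality, for large $A$, is due to Azzam and Schul \cite{AS}, and to Hyde \cite{H2} with a constant independent of $n$.

\begin{corollary}\label{c:bilip}
Let $p,A,E$ be as in Theorem \ref{t:main}. If $\phi$ is a $\Lambda$-bi-Lipschitz map from $E$ into a Hilbert space $H'$ with $\dim H'>d$, then $\JJ_{p,A}(\phi(E))\approx_{d,p,A,\Lambda}\JJ_{p,A}(E)$.
\end{corollary}

\begin{theorem}\label{t:metric}
Let the metric space $\Sigma$ be a $(d,\delta)$-surface, and suppose that $\hd(B(x,r))\le Mr^d$ for some $x\in\Sigma$ and $r\le\diam\Sigma$. Then $B(x,r)$ contains a $C$-bi-Lipschitz image of a compact subset of $\R^d$ of measure at least $r^d/C$, where $C=C(d,\delta,M)$. If the measure bound holds for all balls, then $\Sigma$ is uniformly rectifiable in the sense of \cite{BHS}.
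\end{theorem}

\section{Remarks on the topological condition}\label{s:remarks}

We recall the definition from \cite{V}. Let $E\subset\R^n$ be closed and let $B$ be an open ball of radius $s$ centred on $E$. An \emph{allowed deformation} in $B$ is a family of Lipschitz maps $\varphi_t:\R^n\to\R^n$, $0\le t\le1$, pointwise continuous in $t$, such that $\varphi_0=\mathrm{id}$, $\varphi_t=\mathrm{id}$ off $B$, $\varphi_t(\overline B)\subset\overline B$, and $\dist(\varphi_t(y),E)\le\alpha_0s$ for $y\in E\cap B$. The set $E$ is a \emph{stable $d$-surface} if, for $x\in E$ and $r<r_0$, there is such a ball $B\subset B(x,r)$, with $s\ge\gamma_0r$, in which every allowed deformation satisfies
\begin{equation}\label{e:TC}
\hd\big(\varphi_1(E)\cap(1-\eta_0)B\big)\ge\delta_0r^d .
\end{equation}

\begin{lemma}\label{l:stable}
In this situation $\wid(E\cap\overline B)\ge w:=s\min(\alpha_0,\eta_0)/4$.
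\end{lemma}

\begin{proof}
Otherwise $X=E\cap\overline B$ has a finite open cover $\{U_j\}$ of multiplicity $d$ with $\diam U_j\le w$. Take points $p_j\in U_j$ and a subordinate Lipschitz partition of unity $\{\psi_j\}$. The map $h=\sum\psi_jp_j$ moves points by at most $w$ and sends $X$ into finitely many simplices of dimension at most $d-1$. Extend $h-\mathrm{id}$ to a Lipschitz field $v$ on $\R^n$ with $|v|\le w$. Put $\chi(y)=\min(1,\dist(y,B^c)/2w)$. Then $\varphi_t=\mathrm{id}+t\chi v$ is an allowed deformation. If $y\in E$ and $\varphi_1(y)\in(1-\eta_0)B$, then $\chi(y)=1$, so $\varphi_1(y)\in h(X)$. Thus the left side of \eqref{e:TC} vanishes, a contradiction.
\end{proof}

Unlike a lower bound on width, stability can be destroyed by enlarging the set.

\begin{proposition}\label{p:counter}
For $d<n$ there is a $d$-surface $E\subset\R^n$ of finite $\hd$ measure that lies in no stable $d$-surface of finite $\hd$ measure, for any choice of parameters.
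\end{proposition}

\begin{proof}
Let $G_j$ be the $d$-skeleton of the grid of mesh $2^{-j}/j$ in $[0,2^{-j}]^n$, and let $E=\bigcup_{j\ge1}G_j$. This set is compact, and $\hd(E)\lesssim\sum j^{n-d}2^{-jd}<\infty$. Each $G_j$ is a union of flat $d$-cubes of side $2^{-j}$. Hence every ball of $E$ contains a flat $d$-cube of comparable size, and $E$ is a surface by (W1).

Suppose that $\Sigma\supset E$ is stable and $\hd(\Sigma)<\infty$. Take $j$ large, $x\in G_j$ nearest to the centre of $[0,2^{-j}]^n$, and $r=2^{-j-2}$. Let $B$ be the ball given by stability. Every point of $\overline B$ is within $\sqrt n\,2^{-j}/j\le\alpha_0\gamma_0r$ of $\Sigma$, so the distance constraint on deformations is vacuous. Since $\Sigma$ is closed with empty interior, it misses a small ball $B'\subset B$. Project $\overline B\setminus B'$ radially onto $\partial B$ from the centre of $B'$. Extend to a Lipschitz map $\varphi_1$ that preserves $\overline B$ and is the identity off $B$. The linear homotopy from the identity to $\varphi_1$ is allowed, but $\varphi_1(\Sigma)\cap B=\emptyset$. This contradicts \eqref{e:TC}.
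\end{proof}

This set is lower content regular. Its $\beta$ and $\check\beta$ sums are finite, by Theorem \ref{t:main}(i) and Lemma \ref{l:beta}.

\begin{remark}\label{r:endpoint}
Theorem \ref{t:main}(i) fails at $p=p(d)$ when $d\ge2$. This is the familiar obstruction behind Fang's example (see \cite{AS}); here is a version for our coefficients. Let $K$ be a large power of $2$ and $s_j=K^{-j}$. To the cube $[0,1]^d\times\{0\}$ add the cubes $(y+[0,s_{j+1}]^d)\times\{s_{j+1}\}$, for $1\le j\le K^d$ and $y\in s_j\mathbb Z^d\cap[0,1)^d$. The result is a $(d,\delta(d))$-surface of measure $\approx1$. If $s_{j+1}\le2^{-k}<s_j$, then $\gtrsim s_j^{-d}$ of the balls $B(x,A2^{-k})$, $x\in X_k$, contain $d+2$ points of the surface that form a right-angled simplex with legs $s_{j+1}$. Each such ball has $\beta^p\gtrsim(2^ks_{j+1})^{1+d/p}$, and so contributes $\gtrsim s_{j+1}^d$ when $p=p(d)$. The total is $\gtrsim\log K$.
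\end{remark}

\section{Essential maps and their degree}\label{s:essential}

Put $I=[0,1]^d$. A continuous map $f:X\to I$ is \emph{essential} if no continuous map $X\to\partial I$ agrees with $f$ on $f^{-1}(\partial I)$.

\subsection{From width to an essential map}

\begin{lemma}\label{l:essential}
For $0<w\le1$ and $M\ge1$ there is $\ve=\ve(d,w,M)\in(0,w/8)$ with the following property. Let $X$ be a compact subset of a metric space $Y$, with $\wid X\ge w$. Suppose that for each $s\in[\ve,1]$ the set $X$ is covered by at most $Ms^{-d}$ balls of radius $s$. Then there is a map $f:Y\to I$, with $\ve^{-1}$-Lipschitz coordinates, that is essential on some closed subset of $X$.
\end{lemma}

\begin{proof}
Cover $X$ by balls $B(z_j,w/8)$, $1\le j\le n$, with $n\le M(8/w)^d$. Choose $t_j\in[w/8,w/4]$ independently and uniformly. Define $F:Y\to[0,1]^n$ by
\[
F_j(x)=\min\big(1,\ \ve^{-1}(|x-z_j|-t_j)_+\big).
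\]
A given $\ve$-ball contains a point with $0<F_j<1$ with probability at most $24\ve/w$. So the probability that some point of $X$ has $d+1$ coordinates in $(0,1)$ is at most $M\ve^{-d}n^{d+1}(24\ve/w)^{d+1}$. This is less than $1$ for small $\ve$. Fix the $t_j$ so that $F(X)$ lies in the $d$-skeleton of $[0,1]^n$.

Suppose that $F:X\cap F^{-1}(\sigma)\to\sigma$ is inessential for every $d$-face $\sigma$. Modifying $F$ over each face gives a continuous map $F'$ from $X$ to the $(d-1)$-skeleton, with $F'_j(x)=F_j(x)$ whenever $F_j(x)\in\{0,1\}$. Let $F'(x)=F'(x')$, and choose $j$ with $|x-z_j|\le w/8$. Then $F'_j(x')=F_j(x)=0$. Hence $F_j(x')\neq1$, that is, $|x'-z_j|<w/4+\ve$. The fibres of $F'$ therefore have diameter at most $w/2$, contradicting (W2). So $F$ is essential over some $\sigma$, and we let $f$ consist of the $d$ coordinates of $F$ that are free on $\sigma$.
\end{proof}

\subsection{The degree}\label{ss:degree}
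Let $X$ be a compact metric space with $\hd(X)<\infty$, and let $f:X\to I$ be essential. By Szpilrajn's theorem, $X$ has covering dimension at most $d$. By Hopf's extension theorem, the pull-back of the generator of $H^d(I,\partial I)$ is then a non-zero element of the \v Cech cohomology group
\[
\mathbb A:=\check H^d\big(X,f^{-1}(\partial I);\mathbb Z\big).
\]
See \cite[Chapters VII and VIII]{HW} for these two theorems.

Write $F_y=f^{-1}(y)$. Let $U\subset X$ be open and $y\in(0,1)^d\setminus f(\partial U)$. Take a small open cube about $y$ whose closure lies in $(0,1)^d\setminus f(\partial U)$. Let $\phi:\R^d\to S^d$ be the standard degree one map that collapses the complement of this cube to the base point. The map $f_U$, equal to $\phi\circ f$ on $U$ and to the base point off $U$, is continuous. Let $\deg(U,y)\in\mathbb A$ be the pull-back under $f_U$ of the generator of $H^d(S^d,*)$.
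\begin{enumerate}[label=(D\arabic*),leftmargin=1.2cm]
\item By homotopy invariance, $\deg(U,y)$ does not depend on the small cube, and it is locally constant in $y\in(0,1)^d\setminus f(\partial U)$.
\item It depends only on $U\cap F_y$. Indeed, if $U\cap F_y=U'\cap F_y$, then $f_U=f_{U'}$ for small cubes, by compactness. So $\deg K$ is defined for each relatively clopen set $K\subset F_y$.
\item It is additive on disjoint sets, because $f_{U\cup U'}$ factors through $S^d\vee S^d$ when $U\cap U'=\emptyset$. Also $\deg F_y\ne0$, as we see by taking $U=X$.
\end{enumerate}

\section{A Lipschitz selection in the fibres}\label{s:selection}

The following proposition is the core of the paper. It is stated for finite covers so that it can be used at a stopping scale.

\begin{proposition}\label{p:select}
Let $Y$ be a metric space and $f:Y\to I$ a $1$-Lipschitz map. Suppose that $f$ is essential on a compact set $X$ with $\hd(X)<\infty$. Let finitely many balls $B_i=B(x_i,r_i)$, $r_i>0$, cover $X$, with $\sum r_i^d\le M$. Then there is a set $\cS$ of indices such that
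\[
\sum_{i\in\cS}r_i^d\gtrsim1\qquad\text{and}\qquad|x_i-x_j|+r_i+r_j\lesssim|f(x_i)-f(x_j)|\quad(i,j\in\cS,\ i\ne j).
\]
The constants depend only on $d$ and $M$.
\end{proposition}

We may assume that all $r_i\le1$, as otherwise one index suffices. Fibres $F_y$ are taken in $X$.

\subsection{Good values and good paths}
Let $D_i\subset\R^d$ be the open ball with centre $f(x_i)$ and radius $2r_i$, and let $N=\sum\mathbf 1_{D_i}$. Then $\|N\|_1\lesssim_dM$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Fix $\lambda=\lambda(d,M)\ge1$ such that
\[
G:=\{y\in(0,1)^d:\mathcal MN(y)\le\lambda\}\quad\text{satisfies}\quad|I\setminus G|\le1/8 .
\]
The $D_i$ are open, so $N\le\lambda$ on $G$. Thus at most $\lambda$ of the $B_i$ meet $F_y$ when $y\in G$.

\begin{lemma}\label{l:path}
Let $\ell\le1$ and $y,y'\in G$ with $|y-y'|\le2\sqrt d\,\ell$. There is a path $\gamma\subset(0,1)^d$ from $y$ to $y'$ such that
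\[
\sum\{r_i:r_i\le\ell,\ f(B_i)\cap\gamma\ne\emptyset\}\le C_1\lambda\ell,\qquad C_1=C_1(d).
\]
\end{lemma}

\begin{proof}
Let $\gamma=[y,z]\cup[z,y']$, where $z$ is uniformly distributed in a subcube of $I$ of side $\ell$ containing $y$. The segment $[y,z]$ meets $B(f(x_i),r_i)$ with probability $\lesssim_dr_i^{d-1}(r_i+|f(x_i)-y|)^{1-d}$. If $r_i\le\ell$, this can only happen when $D_i\subset B(y,C\ell)$. So the expected contribution of $[y,z]$ is
\[
\lesssim_d\int_{B(y,C\ell)}N(w)|w-y|^{1-d}\,dw\lesssim_d\ell\,\mathcal MN(y)\le\lambda\ell .
\]
The same argument applies to $[z,y']$.
\end{proof}

\subsection{Clusters}
Put $a=4(C_1+1)\lambda$ and fix an integer $q>4\lambda$. For $y\in G$, consider the equivalence relation on $F_y$ generated by $|x-x'|<a\ell$. It has finitely many classes, and they are clopen. An \emph{$\ell$-cluster over $y$} is a class $K$ with $\deg K\ne0$. By (D3), clusters exist for every $y\in G$ and every $\ell$.

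Call an $\ell$-cluster $K$ \emph{free} if no ball $B_i$ with $r_i>\ell$ comes within distance $2a\ell$ of $K$. A free cluster is covered by at most $\lambda$ balls of radius at most $\ell$. Hence
\begin{equation}\label{e:diamK}
\diam K\le\lambda(a+2)\ell .
\end{equation}

\begin{lemma}\label{l:continue}
Let $K$ be a free $\ell$-cluster over $y$, with $\ell\le1$. If $y'\in G$ and $|y-y'|\le2\sqrt d\,\ell$, then there is an $(\ell/q)$-cluster over $y'$ contained in the $a\ell$-neighbourhood of $K$.
\end{lemma}

\begin{proof}
Let $u=\dist(\cdot,K)$ and let $\gamma$ be given by Lemma \ref{l:path}. Points with $u\le2a\ell$ lie only in balls of radius at most $\ell$. So the values in $(0,a\ell)$ taken by $u$ on $X\cap f^{-1}(\gamma)$ have measure at most $2C_1\lambda\ell$. Likewise, the points of $(0,a\ell)$ within $a\ell/q$ of $u(F_{y'})$ have measure at most $\lambda(2\ell+2a\ell/q)$. These two bounds add up to less than $a\ell$. Choose $t\in(0,a\ell)$ outside both sets, and put $U=\{x\in X:u(x)<t\}$.

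Then $U\cap F_y=K$, and $f(\partial U)$ misses $\gamma$. By (D1), $\deg(U,y')=\deg K\ne0$. The set $U\cap F_{y'}$ is at distance at least $a\ell/q$ from the rest of $F_{y'}$, so it is a union of classes at scale $\ell/q$. By (D3), one of these classes has non-zero degree.
\end{proof}

\subsection{The selection}
Consider the half-open $q$-adic subcubes $J$ of $[0,1)^d$, with side $\ell(J)$. Call $J$ \emph{regular} if $G$ occupies at least half of $J$ and of each ancestor of $J$. The union of the irregular cubes has measure at most $2|I\setminus G|\le1/4$. Fix $y_J\in J\cap G$ for each regular $J$.

We choose $\ell(J)$-clusters $K_J$ over $y_J$ from the top down. For $[0,1)^d$ take any $1$-cluster; it is free. Suppose that $K_J$ has been chosen and is free. For each regular child $J'$, Lemma \ref{l:continue} gives $K_{J'}$ in the $a\ell(J)$-neighbourhood of $K_J$. If $K_J$ is not free, we stop and call $J$ \emph{terminal}. Otherwise we call $J$ \emph{free}. No cluster is free once $\ell<\min r_i$. So there are finitely many terminal cubes, and their union has measure at least $3/4$.

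Pick $z_J\in K_J$ and put $D=\lambda(a+2)+a+1$. By \eqref{e:diamK} and a geometric series,
\begin{equation}\label{e:drift}
|z_J-z_{J'}|\le2D\ell(J)\qquad\text{whenever }J'\subset J\text{ and both points are defined.}
\end{equation}
If $J$ is terminal, choose $i=i(J)$ with $r_i>\ell(J)$ and $\dist(B_i,K_J)\le2a\ell(J)$. This ball comes within $2aq\ell(J)$ of the cluster of the parent of $J$, which is free. Hence $r_i\le q\ell(J)$. Also $\diam K_J\lesssim\ell(J)$, by \eqref{e:diamK} for the parent. Thus
\begin{equation}\label{e:terminal}
r_{i(J)}\approx\ell(J),\qquad|x_{i(J)}-z_J|\lesssim\ell(J),\qquad|f(x_{i(J)})-y_J|\lesssim\ell(J).
\end{equation}

It remains to compare the choices made in adjacent cubes. Call a free cube $J$ of side $\ell$ \emph{splitting} if some free cube $J'$ of the same side, whose closure meets that of $J$, satisfies
\[
4D\ell<|z_J-z_{J'}|\le8Dq\ell .
\]

\begin{lemma}\label{l:split}
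The splitting cubes satisfy $\sum|J|\lesssim1$.
\end{lemma}

\begin{proof}
Let $J$ be splitting and $y\in J\cap G$. By Lemma \ref{l:continue}, $F_y$ has a point within $a\ell$ of $K_J$ and a point within $a\ell$ of $K_{J'}$. These points lie in balls $B_i,B_j$ of radius at most $\ell$. So $|x_i-z_J|\le D\ell$ and $|x_j-z_{J'}|\le D\ell$, whence $2D\ell\le|x_i-x_j|\le10Dq\ell$. At most $\lambda^2$ pairs of balls meet $F_y$, and each pair satisfies this for boundedly many generations. Thus $y$ lies in boundedly many splitting cubes. Finally, $|J|\le2|J\cap G|$.
\end{proof}

From each splitting cube $J$ remove the points within $\eta\ell(J)$ of $\partial J$. By Lemma \ref{l:split}, we can fix $\eta=\eta(d,M)>0$ so that the total measure removed is at most $1/4$. Let $W$ be what remains of the union of the terminal cubes. Then $|W|\ge1/2$.

\begin{lemma}\label{l:lip}
If $y,y'\in W$ lie in terminal cubes $J,J'$, then
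\[
|z_J-z_{J'}|\lesssim s:=|y-y'|+\ell(J)+\ell(J').
\]
\end{lemma}

\begin{proof}
If $s\ge1$, use \eqref{e:drift}. Otherwise let $n$ be the largest integer with $q^{-n}>s$. For $m\le n$ let $J_m\ni y$ and $J'_m\ni y'$ be the cubes of side $q^{-m}$. They are free and their closures meet. Take the largest $m\le n$ with $|z_{J_m}-z_{J'_m}|\le4Dq^{-m}$; the value $m=0$ qualifies. By \eqref{e:drift}, $|z_J-z_{J'}|\le8Dq^{-m}$.

If $m=n$, then $q^{-m}\le qs$ and we are done. If $m<n$, then maximality and \eqref{e:drift} show that $J_{m+1}\neq J'_{m+1}$ and that $J_{m+1}$ is splitting. As $y\in W$ and $y'\notin J_{m+1}$, we get $s\ge|y-y'|\ge\eta q^{-m-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:select}]
By \eqref{e:terminal}, each terminal cube $J$ lies in the ball $B(f(x_{i(J)}),Cr_{i(J)})$, with $C\geq 1$. Among the balls coming from cubes that meet $W$, choose a disjoint subfamily whose triples cover $W$. Let $\cS$ be its set of indices. Then $\sum_\cS r_i^d\gtrsim|W|$, and $r_i+r_j\le|f(x_i)-f(x_j)|$ for distinct $i,j\in\cS$. Lemma \ref{l:lip} and \eqref{e:terminal} give $|x_i-x_j|\lesssim|f(x_i)-f(x_j)|+r_i+r_j$.
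\end{proof}

\subsection{Big pieces in a surface}

\begin{proposition}\label{p:piece}
Let $\Sigma$ be a $(d,\delta)$-surface, $x\in\Sigma$ and $r\le\diam\Sigma$, with $\hd(B(x,r))<\infty$. Let finitely many balls $B(x_i,r_i)$ of $\Sigma$ cover $B(x,r)$, with $\sum r_i^d\le Mr^d$. Then there are a set $\cS$ of indices and points $y_i\in[0,r]^d$, $i\in\cS$, such that
\[
\sum_{i\in\cS}r_i^d\gtrsim r^d\qquad\text{and}\qquad r_i+r_j\lesssim|y_i-y_j|\approx|x_i-x_j|\quad(i\ne j).
\]
The constants depend only on $d,\delta,M$.
\end{proposition}

\begin{proof}
Scale so that $r=1$, and put $X=B(x,1/2)$. Let $\ve$ be a constant to be chosen. If some $r_i\ge\ve/4$, one index suffices. Otherwise let $s\in[\ve,1]$ and take a maximal $s$-separated subset of $X$. The balls of radius $s/4$ about its points lie in $B(x,1)$, and each $B(x_i,r_i)$ meets at most one of them. By \eqref{e:lcr}, their number is at most $M's^{-d}$, where $M'=M'(d,\delta,M)$ does not depend on $\ve$. Let $\ve$ and $f$ be given by Lemma \ref{l:essential} with $w=\min(\delta/2,1)$ and $M'$. Multiply the metric by $\sqrt d/\ve$, apply Proposition \ref{p:select}, and put $y_i=f(x_i)$.
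\end{proof}

\section{Estimates on the $\beta$ coefficients}\label{s:beta}

We now know that every economical cover of a ball in a surface contains a large bi-Lipschitz subfamily. In this section we deduce the following.

\begin{proposition}\label{p:upper}
Let $\Sigma\subset H$ be a $(d,\delta)$-surface, $A\ge1$ and $1\le p<p(d)$. For each $k$ with $2^{-k}\le2\diam\Sigma$, let $X_k\subset\Sigma$ be $2^{-k}$-separated. Then
\[
\sum_k\sum_{x\in X_k}\beta^p_\Sigma\big(B(x,A2^{-k})\big)^22^{-kd}\lesssim_{d,p,A,\delta}\hd(\Sigma).
\]
\end{proposition}

Together with \eqref{e:mono} and \eqref{e:lcr}, this gives Theorem \ref{t:main}(i).

\subsection{First reductions}
We may assume that $\hd(\Sigma)<\infty$ and, by Lemma \ref{l:beta}, that $p\ge2$. Scale so that $\diam\Sigma=1$, and take the vertices of Section \ref{ss:trees} for $\Sigma$ with $\rho=1/64$. A $t$-separated set with $t\le2$ injects into $V_j$ by a nearest point map, where $j$ is minimal with $r_j\le t/3$. By \eqref{e:mono}, and after increasing $A$, it therefore suffices to show that
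\begin{equation}\label{e:goal}
\sum_{k\le K}\sum_{v\in V_k}\beta(v)^2r(v)^d\lesssim\hd(\Sigma),\qquad\beta(v):=\beta^p_\Sigma(B(v,Ar(v))),
\end{equation}
uniformly in $K$. Fix $K$, consider only vertices of level at most $K$, and put $A_1=A+2$.

\subsection{Stopping vertices}
We define weights $m(v)$ from the bottom up, following \cite{AV}. Vertices of level $K$ are \emph{bad} and have $m(v)=r(v)^d$. For any other $v$, let $s(v)$ be the sum of $m$ over the children of $v$. If $s(v)>2r(v)^d$, we call $v$ bad and put $m(v)=r(v)^d$. Otherwise we put $m(v)=s(v)$.

Let $\Bad(v)$ be the family of maximal bad vertices $S\preceq v$. By (T2) and (T3), the balls $B(S,2r(S))$, $S\in\Bad(v)$, cover $\Sigma\cap B(v,r(v)/5)$. With \eqref{e:lcr} this gives
\begin{equation}\label{e:m}
r(v)^d\lesssim m(v)=\sum_{S\in\Bad(v)}r(S)^d\le2r(v)^d .
\end{equation}
A bad vertex of level less than $K$ has $r(v)^d\le s(v)-m(v)$, and the sum of $s-m\ge0$ telescopes. Hence, using \eqref{e:lcr} once more,
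\begin{equation}\label{e:bad}
\sum_{v\text{ bad}}r(v)^d\le2r_K^d\,\#V_K\lesssim\hd(\Sigma).
\end{equation}

In Hilbert space a vertex may have arbitrarily many neighbours. Call $v\in V_k$ \emph{crowded} if more than $N_0$ points of $V_k$ lie in $B(v,2A_1r_k)$.

\begin{lemma}\label{l:crowd}
If $N_0=N_0(d,\delta,A)$ is large enough, then $\sum_{v\text{ crowded}}r(v)^d\lesssim\hd(\Sigma)$.
\end{lemma}

\begin{proof}
Fix $k$ and put $r=r_k$. Let $\mathcal C$ be the set of crowded points of $V_k$, and $\mathcal C'$ a maximal $5A_1r$-separated subset. Let $\mathcal W$ be the set of points of $V_k$ within $5A_1r$ of $\mathcal C'$. Then $\#\mathcal W\ge\max(\#\mathcal C,N_0\#\mathcal C')$.

Take any cover of $\Sigma$ by sets of diameter at most $r/4$. Each set meets at most one of the balls $B(w,r/4)$, $w\in\mathcal W$. By \eqref{e:lcr}, the sets that meet such a ball contribute at least $cr^d\#\mathcal W$ to the sum of $d$-th powers of diameters. Replace them by the balls $B(u,6A_1r)$, $u\in\mathcal C'$, which contain them. These balls cost at most $(12A_1r)^d\#\mathcal W/N_0$. For large $N_0$ we conclude that
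\[
r_k^d\,\#\mathcal C\lesssim\hd_{r_k/4}(\Sigma)-\hd_{12A_1r_k}(\Sigma).
\]
Now sum over $k$. The function $t\mapsto\hd_t(\Sigma)$ is monotone and at most $\hd(\Sigma)$, and the intervals $[r_k/4,12A_1r_k]$ have bounded overlap.
\end{proof}

Let $\Stop$ consist of the vertices $v$ that are crowded or lie within $A_1r(v)$ of a bad vertex of the same level. In particular it contains the bad vertices. A bad vertex accounts for at most $N_0$ uncrowded members of $\Stop$. Hence, by \eqref{e:bad} and Lemma \ref{l:crowd},
\begin{equation}\label{e:stop}
\sum_{v\in\Stop}r(v)^d\lesssim\hd(\Sigma).
\end{equation}

\subsection{The trees}
The vertices of level $0$ are \emph{tops}. If a top $R$ belongs to $\Stop$, put $\Tree(R)=\{R\}$. Otherwise apply Proposition \ref{p:piece} to the cover of $\Sigma\cap B(R,r(R)/5)$ described above. We obtain $\cS(R)\subset\Bad(R)$ and points $y_S\in\R^d$ with
\begin{equation}\label{e:piece}
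\sum_{S\in\cS(R)}r(S)^d\gtrsim r(R)^d,\qquad|y_S-y_{S'}|\approx|S-S'|.
\end{equation}
For each $S\in\cS(R)$, follow the path from $R$ to $S$ up to and including its first vertex in $\Stop$. Let $\Tree(R)$ be the union of these paths. In either case, the children of vertices of $\Tree(R)$ that are not in $\Tree(R)$ are new tops. The trees partition the vertices.

If $R\notin\Stop$, then each $S\in\cS(R)$ belongs to $\Bad(u)$ for some $u\in\Tree(R)\cap\Stop$. So \eqref{e:m} and \eqref{e:piece} give $r(R)^d\lesssim\sum_{u\in\Tree(R)\cap\Stop}r(u)^d$. By \eqref{e:stop},
\begin{equation}\label{e:tops}
\sum_{R\text{ top}}r(R)^d\lesssim\hd(\Sigma).
\end{equation}
Since $\beta\le1$, the estimate \eqref{e:goal} follows from \eqref{e:stop}, \eqref{e:tops} and the next lemma.

\begin{lemma}\label{l:tree}
Let $R\notin\Stop$ be a top and $\cT=\Tree(R)\setminus\Stop$. Then $\sum_{w\in\cT}\beta(w)^2r(w)^d\lesssim r(R)^d$.
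\end{lemma}

\begin{proof}
\emph{Step 1: a Lipschitz parametrisation.} By \eqref{e:piece} and Kirszbraun's theorem, there is a $C$-Lipschitz map $g:\R^d\to H$ with $g(y_S)=S$ for $S\in\cS(R)$. We may take $g$ constant off a ball of radius $Cr(R)$, with values in a finite dimensional subspace. Put
\[
\Omega_g(y,t)=\inf_{a\text{ affine}}\Big(t^{-d-p}\int_{B(y,t)}|g-a|^p\Big)^{1/p}.
\]
Dorronsoro's theorem \cite{Do} states that, for real $u\in W^{1,2}(\R^d)$ and $1\le p<p(d)$,
\[
\int_0^\infty\!\!\int_{\R^d}\Omega_u(y,t)^2\,\frac{dy\,dt}t\lesssim_{d,p}\|\nabla u\|_2^2 .
\]
As $p\ge2$, Minkowski's inequality gives $\Omega_g^2\le\sum_j\Omega_{g_j}^2$, where the $g_j$ are the coordinates of $g$ in an orthonormal basis. Also $\sum_j|\nabla g_j|^2\le d\operatorname{Lip}(g)^2$. So the integral for $g$ is $\lesssim r(R)^d$.

For $w\in\cT$ choose $S_w\in\cS(R)$ with $S_w\prec w$, and put $y_w=y_{S_w}$. For small $c$, the balls $B(y_w,cr(w))$ of one level have overlap at most $N_0$. Indeed, if two of them meet, then $|w-w'|\le5r(w)$, and $w$ is not crowded. Consequently, for any fixed $C_2\ge1$,
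\begin{equation}\label{e:dorr}
\sum_{w\in\cT}\Omega_g(y_w,C_2r(w))^2r(w)^d\lesssim r(R)^d .
\end{equation}

\emph{Step 2: exit vertices.} Call a vertex $v$ \emph{near} if it lies within $A_1r(v)$ of a vertex of $\cT$ of the same level. Near vertices are not bad. At most $N_0$ of them have the level of $R$, and the parent of any other near vertex is near. Let $\Exit$ be the family of children of near vertices that are not themselves near. The weight $m$ is additive at vertices that are not bad. So \eqref{e:m} gives
\begin{equation}\label{e:exit}
\sum_{e\in\Exit}r(e)^d\lesssim\sum_{e\in\Exit}m(e)\le2N_0r(R)^d .
\end{equation}
The parent of $e\in\Exit$ is near, so there is $S_e\in\cS(R)$ with $|e-S_e|\lesssim r(e)$. Write $y_e=y_{S_e}$.

Fix $w\in\cT$ of level $k$ and put $r=r(w)$. Let $\Exit(w)$ consist of those $e\in\Exit$ with $r(e)<r$ and $|e-w|\le A_1r$. Given $z\in\Sigma\cap B(w,Ar)$, take $z_k,\dots,z_K$ as in (T3). Then $z_k$ is near and $z_K$ is not. The first of these vertices that is not near belongs to $\Exit(w)$. Hence
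\begin{equation}\label{e:coverB}
\Sigma\cap B(w,Ar)\subset\bigcup_{e\in\Exit(w)}B\big(g(y_e),Cr(e)\big).
\end{equation}

\emph{Step 3: one coefficient.} By \eqref{e:piece}, we can fix $C_2$ so that $y_e\in B(y_w,C_2r/2)$ for all $e\in\Exit(w)$. Let $a$ attain $\Omega_g(y_w,C_2r)$, and let $L$ be a $d$-plane containing the image of $a$. Comparison with the constant $g(y_w)$ shows that $a$ is $C$-Lipschitz and that $\phi:=|g-a|\lesssim r$ on $B(y_w,C_2r)$.

If $\phi(y_e)\le r(e)$, the ball of index $e$ in \eqref{e:coverB} lies in $B(a(y_e),Cr(e))$. For the other $e$ it lies in $B(a(y_e),C\phi(y_e))$. For these $e$ consider the balls $B(y_e,c\phi(y_e))\subset B(y_w,C_2r)$, with $c$ so small that $\phi\ge\phi(y_e)/2$ on them. Choose a disjoint subfamily, indexed by $\mathcal E$, such that each of these balls meets a chosen one of at least the same radius. Then the balls $B(a(y_e),C'\phi(y_e))$, $e\in\mathcal E$, cover the rest of \eqref{e:coverB}, and
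\[
\sum_{e\in\mathcal E}\phi(y_e)^{d+p}\lesssim\int_{B(y_w,C_2r)}\phi^p .
\]
All the covering balls are centred on $L$. Since $2/p\le1$, we obtain
\[
\beta(w)^2\lesssim\Omega_g(y_w,C_2r(w))^2+\sum_{e\in\Exit(w)}\big(r(e)/r(w)\big)^{2+2d/p}.
\]

\emph{Step 4: summation.} Multiply by $r(w)^d$ and sum over $w\in\cT$. The first term is controlled by \eqref{e:dorr}. A given $e$ belongs to $\Exit(w)$ for at most $N_0$ vertices $w$ of each level. The condition $p<p(d)$ says that $2+2d/p>d$. So the second term sums to $\lesssim\sum_er(e)^d$, and \eqref{e:exit} applies.
\end{proof}

\section{Construction of a surface covering a compact set}\label{s:cover}

We prove Theorem \ref{t:main}(ii). By Lemma \ref{l:beta} we may take $p=1$, and by scaling $k_0=0$. Write $\JJ=\JJ_{1,A}(E)$. We shall choose small constants $\rho=2^{-m}\le1/64$, $\theta$, $\ve$ and $\kappa$, in this order and depending only on $d$. Put $A_0=2/\rho$. We use the vertices $V_k=X_{mk}$; the set $V_0$ is a single point.

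Let $B_v=B(v,Ar(v))$. By \eqref{e:beta}, and allowing a summable slack, we can choose numbers $b(v)>0$ and $d$-planes $L_v$ with the following properties. First,
\begin{equation}\label{e:b}
\sum_vb(v)^2r(v)^d\lesssim_A\JJ .
\end{equation}
Second, $(E\cap B_v)\setminus L_v$ is covered by balls centred on $L_v$ whose radii satisfy $\sum t_i^{d+1}\le b(v)r(v)^{d+1}$. Call $v$ \emph{flat} if $b(v)\le\ve^{d+1}$. Then $E\cap B_v$ lies within $\ve r(v)$ of $L_v$.

\subsection{A Lipschitz graph for a flat vertex}
Let $R$ be flat. Let $P$ be the linear $d$-plane parallel to $L_R$, and let $\pi,\pi^\perp$ be the orthogonal projections onto $P$ and $P^\perp$. Call $v\preceq R$ \emph{aligned} if
\[
|\pi^\perp(z-v)|\le\theta r(v)\qquad\text{for all }z\in E\cap B(v,10r(v)).
\]
The vertex $R$ is aligned, as we may assume $2\ve\le\theta$. Let $\Tree(R)$ consist of those $v\preceq R$ such that all vertices on the path from $R$ to $v$ are aligned. Let $\Next(R)$ consist of the non-aligned children of vertices of $\Tree(R)$. For $u\in\Tree(R)\cup\Next(R)$ put $\Delta_u=P\cap B(\pi u,r(u)/12)$.

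\begin{lemma}\label{l:cone}
Suppose that $\theta\le\rho/16$. If $u,u'\in\Tree(R)\cup\Next(R)$ are incomparable, then
\[
|\pi^\perp(u-u')|\le\tfrac12|u-u'|\qquad\text{and}\qquad|\pi u-\pi u'|\ge\tfrac15\max(r(u),r(u')).
\]
In particular, $\Delta_u\cap\Delta_{u'}=\emptyset$.
\end{lemma}

\begin{proof}
Let $s=|u-u'|$, so that $r(u)/4\le s\le4r(R)$. Let $w$ be the smallest strict ancestor of $u$ with $4r(w)\ge s$. Then $w\in\Tree(R)$, $r(w)\le4s/\rho$ and $u,u'\in B(w,6r(w))$. Hence $|\pi^\perp(u-u')|\le2\theta r(w)\le s/2$. The second claim follows from this and (T2).
\end{proof}

Comparing volumes, any antichain in $\Tree(R)\cup\Next(R)$ of vertices $u\preceq w$ satisfies
\begin{equation}\label{e:pack}
\sum_ur(u)^d\le C_0r(w)^d,\qquad C_0=36^d .
\end{equation}
Let $Z_R$ be the union of $\Next(R)$ and the set of limits of infinite branches of $\Tree(R)$. By Lemma \ref{l:cone} and a passage to the limit, $|\pi^\perp(z-z')|\le|\pi(z-z')|$ for $z,z'\in Z_R$. By Kirszbraun's theorem, $Z_R$ lies on the graph $\Gamma_R$ of a $1$-Lipschitz map from $P\cap B(\pi R,2r(R))$ to $P^\perp$. Every vertex has a child, so
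\begin{equation}\label{e:close}
\dist(v,\Gamma_R)\le2r(v)\qquad\text{for all }v\in\Tree(R).
\end{equation}

\subsection{The stopped vertices are few}

\begin{lemma}\label{l:key}
For a suitable choice of the constants, every flat vertex $R$ satisfies
\[
\sum_{S\in\Next(R)}r(S)^d\le\tfrac12r(R)^d+C\sum_{v\in\Tree(R)}b(v)^2r(v)^d .
\]
\end{lemma}

\begin{proof}
It suffices to bound the sum over a finite family $\cL\subset\Next(R)$. The set $E$ need not be lower regular, so we use $\cL$ itself to define a measure:
\[
\nu_v=\sum_{S\in\cL,\ S\prec v}r(S)^d\delta_S .
\]

\emph{Step 1: dense vertices.} Call $v\in\Tree(R)$ \emph{dense} if $\nu_v$ has mass at least $r(v)^d/(4C_0)$. Let $\cT$ be the finite set of $v\in\Tree(R)$ such that all vertices on the path from $R$ to $v$ are dense and flat. Let $\cL'$ consist of those $S\in\cL$ whose parent is in $\cT$.

Each $S\in\cL\setminus\cL'$ lies below a maximal vertex $w$ of $\Tree(R)\setminus\cT$, and these $w$ form an antichain. By \eqref{e:pack}, those $w$ that are not dense account for at most $r(R)^d/4$. Each of the others is not flat, and accounts for at most $C_0r(w)^d\le C_0\ve^{-2d-2}b(w)^2r(w)^d$. It remains to treat $\cL'$, and we may assume that $R\in\cT$.

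\emph{Step 2: the planes are graphs.} Let $v\in\cT$. The discs $\Delta_S$ are disjoint and $r(S)\le\rho r(v)$ for $S\prec v$. So the points $S$ with $\pi S$ within $\rho r(v)$ of a given hyperplane of $P$ have $\nu_v$-mass at most $C(d)\rho r(v)^d$. Fix $\rho$ so that this is at most half the mass of $\nu_v$. From now on implicit constants depend on $d$ and $\rho$, but not on $\theta,\ve,\kappa$. For every affine map $h:P\to H$,
\begin{equation}\label{e:spread}
|h(\pi v)|+r(v)|\nabla h|\lesssim r(v)^{-d}\int|h\circ\pi|\,d\nu_v .
\end{equation}
Indeed, it suffices to treat real-valued $h$. Then $|h|\ge\rho r(v)|\nabla h|$ outside the $\rho r(v)$-neighbourhood of $\{h=0\}$. This bounds $\nabla h$, and the bound for $h(\pi v)$ follows.

Let $T$ be the orthogonal projection onto the normal space of $L_v$, and let $x_0\in L_v$. The map $h(y)=T(y+\pi^\perp v-x_0)$ satisfies $|h(\pi S)|\le(\ve+\theta)r(v)$ for $S\prec v$. By \eqref{e:spread}, $\|T|_P\|\lesssim\theta$. Fix $\theta$ small. Then $L_v$ is the graph of an affine map $a_v:P\to P^\perp$ with $|\nabla a_v|\le1$, and
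\begin{equation}\label{e:vert}
|\pi^\perp x-a_v(\pi x)|\le2\dist(x,L_v)\qquad(x\in H).
\end{equation}
The map $a_R$ is constant.

\emph{Step 3: comparison of the planes.} For $v\in\cT$ let $\cL(v)$ be the set of $S\in\cL$ with $r(S)<r(v)$ and $|S-v|\le20r(v)$. Put
\[
e(v)=r(v)^{-d-1}\sum_{S\in\cL(v)}r(S)^d\dist(S,L_v).
\]
As $v$ is flat and the $\Delta_S$ are disjoint, $e(v)\lesssim\ve$. Let $u,v\in\cT$ with $r(u)\in\{r(v),r(v)/\rho\}$ and $|\pi u-\pi v|\le8r(u)$. Then $|u-v|\le16r(u)$, by Lemma \ref{l:cone} or because $v\preceq u$. So the atoms of $\nu_v$ belong to both $\cL(u)$ and $\cL(v)$. By \eqref{e:spread} and \eqref{e:vert},
\begin{equation}\label{e:compare}
|a_u-a_v|+r(v)|\nabla a_u-\nabla a_v|\lesssim(e(u)+e(v))r(v)\quad\text{on }P\cap B(\pi v,4r(v)).
\end{equation}

Next we estimate $e(v)$. Suppose that $S\in\cL(v)$ has $\dist(S,L_v)>\kappa r(S)$. Then $S$ lies in one of the covering balls for $v$, and the radius of that ball satisfies $t_i\ge\dist(S,L_v)>\kappa r(S)$. The vertices $S$ of this kind in the $i$-th ball have $\sum r(S)^d\lesssim(t_i/\kappa)^d$, since the $\Delta_S$ are disjoint. Therefore
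\[
e(v)\lesssim\kappa^{-d}b(v)+\kappa\sum_{S\in\cL(v)}\big(r(S)/r(v)\big)^{d+1}.
\]
The last sum is $\lesssim1$, so it dominates a constant times its square. Each $S$ belongs to $\cL(v)$ for boundedly many $v\in\cT$ of each level. Summing a geometric series and using \eqref{e:pack}, we get
\begin{equation}\label{e:esum}
\sum_{v\in\cT}e(v)^2r(v)^d\lesssim\kappa^{-2d}\sum_{v\in\cT}b(v)^2r(v)^d+\kappa^2r(R)^d .
\end{equation}

\emph{Step 4: an interpolating function.} Let $\cT_k=\cT\cap V_k$ and let $k_R$ be the level of $R$. The points $\pi v$, $v\in\cT_k$, are $r_k/5$-separated. Choose smooth functions $\phi_v\ge0$ on $P$, supported in $B(\pi v,4r_k)$, with $|\nabla^j\phi_v|\lesssim r_k^{-j}$ for $j\le2$ and
\[
\sum_{v\in\cT_k}\phi_v=1\quad\text{on }O_k:=P\cap\bigcup_{v\in\cT_k}B(\pi v,3r_k).
\]
Put $F_{k_R}=a_R$ and, for $k>k_R$,
\[
F_k=F_{k-1}+f_k,\qquad f_k=\sum_{v\in\cT_k}\phi_v\,(a_v-F_{k-1}).
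\]
Then $F_k=\sum_{v\in\cT_k}\phi_va_v$ on $O_k$. The support of $f_k$ lies in $O_{k-1}$, so
\[
f_k=\sum_{v\in\cT_k}\sum_{u\in\cT_{k-1}}\phi_v\phi_u(a_v-a_u).
\]
Let $\gamma_k^2=\sum_{v\in\cT_{k-1}\cup\cT_k}e(v)^2r(v)^d$. By \eqref{e:compare}, $|\nabla f_k|\lesssim\ve$ and $\|\nabla^jf_k\|_2\lesssim r_k^{1-j}\gamma_k$ for $j\le2$. For $i\le k$, integration by parts gives
\[
|\langle\nabla f_i,\nabla f_k\rangle|\lesssim\|\nabla^2f_i\|_2\|f_k\|_2\lesssim\rho^{k-i}\gamma_i\gamma_k .
\]
Hence $F=a_R+\sum_kf_k$ satisfies
\begin{equation}\label{e:energy}
\|\nabla F\|_2^2\lesssim\sum_{v\in\cT}e(v)^2r(v)^d .
\end{equation}

\emph{Step 5: stopped vertices force a slope.} Let $S\in\cL'$ have level $k$ and parent $v$. As $S$ is not aligned, some $z\in E\cap B(S,10r_k)$ has $|\pi^\perp(z-S)|>\theta r_k$. By flatness of $v$ and \eqref{e:vert},
\[
\theta r_k<4\ve r_{k-1}+10r_k|\nabla a_v| .
\]
Thus $|\nabla a_v|\ge\theta/20$ if $\ve\le\rho\theta/8$. A vertex $w\in\cT$ of level greater than $k$ is incomparable with $S$. By Lemma \ref{l:cone}, $\phi_w$ vanishes on $\Delta_S$. So $F=F_{k-1}+f_k$ on $\Delta_S\subset B(\pi v,3r_{k-1})$. There $F_{k-1}=a_v+\sum_{u\in\cT_{k-1}}\phi_u(a_u-a_v)$, and \eqref{e:compare} gives $|\nabla F-\nabla a_v|\lesssim\ve$.

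Fix $\ve$ so small that $|\nabla F|\ge\theta/40$ on $\Delta_S$. These discs are disjoint. By \eqref{e:energy} and \eqref{e:esum},
\[
\sum_{S\in\cL'}r(S)^d\le C\theta^{-2}\Big(\kappa^{-2d}\sum_{v\in\cT}b(v)^2r(v)^d+\kappa^2r(R)^d\Big).
\]
Choose $\kappa$ with $C\theta^{-2}\kappa^2\le1/4$.
\end{proof}

If $R$ is not flat, put $\Tree(R)=\{R\}$ and let $\Next(R)$ be the set of children of $R$. Let $\Gamma_R$ be a flat $d$-disc of radius $r(R)$ centred at $R$, so that \eqref{e:close} holds. In this case
\begin{equation}\label{e:nonflat}
\sum_{S\in\Next(R)}r(S)^d\lesssim b(R)^2r(R)^d+\sum_{S\in\Next(R)}b(S)^2r(S)^d .
\end{equation}
This is clear if no child is flat. If a child $S$ is flat, then all the children lie in $B(S,2r(R))\subset B_S$. They are $r(S)$-separated and within $\ve r(S)$ of $L_S$. So their number is bounded, and the first term suffices.

\subsection{The covering surface}
The vertex of level $0$ is the top of generation $0$. The tops of generation $n+1$ are the members of $\Next(R)$, for the tops $R$ of generation $n$. The trees of the tops partition the vertices. Let $T_n$ be the sum of $r(R)^d$ over generation $n$. Lemma \ref{l:key}, \eqref{e:nonflat} and \eqref{e:b} give $T_{n+1}\le T_n/2+c_n$ with $\sum c_n\lesssim\JJ$. Hence
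\begin{equation}\label{e:total}
\sum_{R\text{ top}}r(R)^d\lesssim\JJ .
\end{equation}
If $R\in\Next(R')$, then both $\Gamma_R$ and $\Gamma_{R'}$ come within $r(R)/\rho$ of $R$. Let $D_R$ be a flat $d$-disc of radius $2r(R)/\rho$ that meets both. Call the sets $\Gamma_R$ and $D_R$ the \emph{pieces}, and let $\Sigma$ be the union of $E$ and all the pieces. The pieces of $R$ are $1$-Lipschitz graphs over discs of radius $\approx r(R)$, and they lie in $B(R,Cr(R))$.

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Each level has finitely many tops, and the pieces shrink to $E$. So $\Sigma$ is compact. The union of the pieces is connected, and it is dense in $\Sigma$ by \eqref{e:close}. So $\Sigma$ is connected.

A point of $E$ is the limit of an infinite branch. If the branch contains finitely many tops, then the point lies on some $\Gamma_R$. Otherwise it lies in infinitely many of the balls $B(R,2r(R))$, and by \eqref{e:total} such points form an $\hd$-null set. Thus $\Sigma$ is rectifiable and $\hd(\Sigma)\lesssim\JJ$.

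Let $x\in\Sigma$ and $r\le\diam\Sigma\lesssim1$. We claim that $B(x,4r/5)$ meets a piece of a top $R$ with $r(R)\gtrsim r$. If $\dist(x,E)>r/2$, take a piece containing $x$. Otherwise take the smallest $k\ge0$ with $r_k\le r/10$, and $v\in V_k$ with $|v-x|\le r/2+r_k$. Then apply \eqref{e:close} to the tree containing $v$. By the claim, $\Sigma\cap B(x,r)$ contains a $1$-Lipschitz graph over a disc of radius $cr$. By (W1), its width is at least $2cr/\sqrt d$.
\end{proof}

\section{Proofs of the applications}\label{s:appl}

\begin{proof}[Proof of Corollary \ref{c:villa}]
The last assertion is Lemma \ref{l:stable}. For the estimate, recall from \cite{V} that $Q\subset B_Q$ and $E\cap B'_Q\subset Q$, where $B'_Q=B(z_Q,c\ell(Q))$ for a fixed $c>0$. The centres of one generation are $\ell(Q)/5$-separated. By (W3), $\hd(E\cap\frac12B'_Q)\gtrsim\ell(Q)^d$. So the subcubes of $Q_0$ of any one generation satisfy $\sum\ell(Q)^d\lesssim\hd(Q_0)$. Their balls cover $\Sigma:=\overline{Q_0}$, and therefore $\hd(\Sigma)\lesssim\hd(Q_0)$. Every ball of $\Sigma$ contains a set $E\cap B'_Q$ of comparable radius. Thus $\Sigma$ is a $(d,c'\delta)$-surface.

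Consider first the cubes with $E\cap AB_Q\subset Q_0$. For them, $\check\beta^p_E(AB_Q)\lesssim\beta^p_\Sigma(AB_Q)$ by Lemma \ref{l:beta}. Proposition \ref{p:upper} and \eqref{e:mono} bound their contribution, except for boundedly many top generations. Each of those generations contributes $\lesssim\hd(Q_0)$, as $\check\beta\lesssim1$.

For the remaining cubes, the sets $E\cap\frac12B'_Q\subset Q_0$ have bounded overlap. Indeed, suppose that $\frac12B'_Q$ meets $\frac12B'_{Q'}$ and $(A+1)\ell(Q')\le c\ell(Q)/2$. Then $E\cap AB_{Q'}\subset E\cap B'_Q\subset Q_0$, so $Q'$ is not one of these cubes. Hence they satisfy $\sum\ell(Q)^d\lesssim\hd(Q_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:bilip}]
By symmetry it suffices to bound $\JJ_{p,A}(\phi(E))$, assuming that $\JJ_{p,A}(E)<\infty$. Let $\Sigma\supset E$ be given by Theorem \ref{t:main}(ii). Extend $\phi$ and $\phi^{-1}$ to $\Lambda$-Lipschitz maps $\Phi:H\to H'$ and $\Psi:H'\to H$. The standard map
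\[
T(x)=\big(\Phi(x),\,x-\Psi(\Phi(x))\big)
\]
is a bi-Lipschitz embedding of $H$ in $H'\oplus H$, and $T(E)=\phi(E)\times\{0\}$. So $T(\Sigma)$ is a surface of measure $\approx\hd(\Sigma)$. Apply Theorem \ref{t:main}(i) in $H'\oplus H$. Projecting planes and covers to $H'$ does not increase the coefficients of $\phi(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:metric}]
For each $n$, cover $B(x,r)$ by finitely many balls centred in it, with radii at most $1/n$ and $\sum r_i^d\le3Mr^d$. Proposition \ref{p:piece} gives finite sets $\{(y_i,x_i):i\in\cS_n\}\subset[0,r]^d\times B(x,r)$. They are graphs of uniformly bi-Lipschitz maps. A subsequence converges in the Hausdorff metric to the graph of a bi-Lipschitz map on a compact set $G\subset[0,r]^d$. For small $c$, the balls $B(y_i,cr_i)$, $i\in\cS_n$, are disjoint and have total volume $\gtrsim r^d$. For large $n$ in the subsequence they lie in any given neighbourhood of $G$. Hence $|G|\gtrsim r^d$. The last assertion follows, since \eqref{e:lcr} gives lower Ahlfors regularity.
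\end{proof}

\end{document}
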